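\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Search for lepton-flavor-violating ALPs in tau pair events\\[2mm]
using a helicity sum rule and a kinematic edge}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Axion-like particles (ALPs) with lepton-flavor-violating (LFV) couplings can be produced in the decay $\tau\to\ell a$ ($\ell=e,\mu$). For $m_a\le1$ MeV the signal lies on the endpoint of the decay $\tau\to\ell\nu\bar\nu$, where a small error in the momentum scale imitates it. We show that the Standard Model lepton energy moments of fast right- and left-handed taus obey $\av{z^k}_R/\av{z^k}_L=3/(k+3)$ for any multiplicative detector response, and that an ALP violates this sum rule. The second tau of the event can tag the helicity, so polarized beams are optional. We consider $2\times10^{11}$ tau pairs at a $Z$ factory, with an analytic model of resolution, radiation and pion misidentification. The expected 95\% CL statistical limits are $\BR(\tau\to\ell a)<(1.2\text{--}1.3)\times10^{-6}$ with unpolarized beams. For a right-handed coupling and polarized beams the limit is $5.4\times10^{-7}$, or $c_{\tau\ell}/f_a<4.7\times10^{-6}$ TeV$^{-1}$. If the lepton response is left free, the two right-handed limits become $1.8\times10^{-6}$ and $5.9\times10^{-7}$. The strongest earlier collider projection known to us is $2.4\times10^{-6}$. We also prove that, for exact Born kinematics and a massless non-chiral ALP, one cut gives a limit that falls as $N^{-2/3}$ with the number of events. This improves that projection by a factor of 2.8 on its own sample and under its own idealizations.
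\end{abstract}

%***********************************************************
\section{Introduction}

Charged lepton flavor violation is unobservably small in the Standard Model (SM), even with massive neutrinos. It arises at tree level if a global symmetry with flavor-dependent charges is spontaneously broken. The associated pseudo Nambu-Goldstone boson, an axion-like particle (ALP) $a$, can then be emitted in $\tau\to\ell a$. Models and constraints are reviewed in Refs.~\cite{Calibbi,Ziegler}. We are concerned with laboratory searches. Cosmological bounds can be stronger, but they depend on the thermal history of the Universe.

The decay has been searched for by ARGUS \cite{ARGUS}, Belle~II \cite{BelleII} and Belle \cite{Belle}. For a massless ALP, Belle finds $\BR(\tau\to ea)<4.8\times10^{-4}$ and $\BR(\tau\to\mu a)<3.1\times10^{-4}$ at 95\% confidence level (CL). Haghighat and Mohammadi Najafabadi \cite{HM} proposed to suppress the background $\tau\to\ell\nu\bar\nu$ with polarized beams at a muon collider. Their best expected limit, $c_{\tau\mu}/f_a\simeq2.2\times10^{-5}$ TeV$^{-1}$, corresponds to $\BR\simeq1.2\times10^{-5}$. Guadagnoli, Park and Tenchini \cite{GPT} then projected $\BR(\tau\to ea)<2.4\times10^{-6}$ for 50 ab$^{-1}$ at Belle~II, with statistical errors only and no detector smearing. This is the strongest collider projection we know. A preliminary CEPC study of $\tau\to\mu a$ quotes a reach about two orders of magnitude below $5.9\times10^{-4}$ \cite{CEPC}.

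Several known ideas enter this work. Polarization has long been used against the Michel background in muon decay \cite{Jodidio,Calibbi}. There it is also known that a momentum offset resembles a massless boson \cite{TWIST}. Using one tau to tag the spin of the other is standard in measurements of the Michel parameters \cite{CLEO}, and Ma proposed such correlations for $\tau\to\ell a$ \cite{Ma}. The edge variable that we use is the maximal invisible mass of Ref.~\cite{Burelo}. The accumulation of signal near an edge was noted in Ref.~\cite{GPT}; see Refs.~\cite{Kim,Bobrov} for kinematic singularities and boundaries in general.

We add three results which, to our knowledge, are new. The first is a helicity sum rule from which the lepton response cancels, together with a search built on it. The second is an upper bound on the sensitivity of any search without spin information when the momentum scale is unknown. The third is a proof that the kinematic edge changes the scaling of the ideal limit from $N^{-1/2}$ to $N^{-2/3}$. All numbers follow from the closed expressions given below. No events were simulated, and the projections are statistical.

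Section~\ref{sec:model} fixes the couplings. Section~\ref{sec:prod} treats production and decay and derives the sum rule. Sections~\ref{sec:bkg} and \ref{sec:sel} specify the backgrounds, the response and the helicity tags. Section~\ref{sec:ana} contains the statistical analysis, and Section~\ref{sec:pros} gives the limits and the conditions on which they rest.

%***********************************************************
\section{Lepton-flavor-violating ALPs}
\label{sec:model}

In the normalization of Refs.~\cite{Calibbi,HM}, the interaction is
\begin{equation}
\mathcal L=\frac{\partial_\mu a}{2f_a}\,\bar\tau\gamma^\mu\left(c^V_{\tau\ell}+c^A_{\tau\ell}\gamma_5\right)\ell+\text{h.c.},
\qquad
\xi\equiv\frac{2\,\mathrm{Re}\,(c^V_{\tau\ell}c^{A*}_{\tau\ell})}{|c^V_{\tau\ell}|^2+|c^A_{\tau\ell}|^2}.
\end{equation}
The V$\pm$A structures have $c_{\tau\ell}=c^V_{\tau\ell}=\pm c^A_{\tau\ell}$ and $\xi=\pm1$. In the V/A structure one coupling equals $c_{\tau\ell}$, the other vanishes, and $\xi=0$. One flavor $\ell$ is switched on at a time. The ALP is assumed to leave the detector, and we neglect $m_a$, $m_\ell$ and $m_\pi$ against $m_\tau$.

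The width is $m_\tau^3(|c^V_{\tau\ell}|^2+|c^A_{\tau\ell}|^2)/(64\pi f_a^2)$. With the measured tau mass and lifetime \cite{PDG},
\begin{equation}
\BR(\tau\to\ell a)=1.23\times10^{4}\ \mathrm{TeV}^2\ \frac{|c^V_{\tau\ell}|^2+|c^A_{\tau\ell}|^2}{f_a^2}.
\label{eq:BR}
\end{equation}
We write $r=\BR(\tau\to\ell a)/\BR_\ell$ and take $\BR_\ell=\BR(\tau\to\ell\nu\bar\nu)=0.178$ for both flavors.

%***********************************************************
\section{ALP production in tau pair events}
\label{sec:prod}

\subsection{Tau pair production}

Let $\tau_1$ be the tau that yields the lepton $\ell$, and $\tau_2$ its partner. For given production kinematics and a given decay of $\tau_2$, the spin state of $\tau_1$ is described by a polarization vector $\vec P$ with $|\vec P|\le1$. In the $\tau_1$ rest frame, let $\hat n$ be the lepton direction, $\theta$ its angle to the $\tau_1$ flight direction, and $x=2E_\ell/m_\tau$. We define $w=\pm\vec P\cdot\hat n$ for $\tau_1=\tau^\mp$.

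For $\sqrt s\gg m_\tau$ the two taus have opposite helicities. We call an event $R$ or $L$ according to the helicity of the $\tau^-$. The interference of the two classes vanishes on integration over the decay azimuths. Within a class the two decays are then independent, with $w=\cos\theta$ in class $R$ and $w=-\cos\theta$ in class $L$ for either charge. On the $Z$ pole the mean $\tau^-$ polarization is close to $-0.15$ \cite{LEP}, so the class fractions are
\begin{equation}
p_R=0.425,\qquad p_L=0.575 .
\end{equation}

With polarized beams the production angle $\Theta$ between $e^-$ and $\tau^-$ also separates the classes. We take polarizations $+0.8$ for $e^-$ and $-0.8$ for $e^+$, the values used for the muon beams in Ref.~\cite{HM}. By lepton universality, the fraction of $Z$ bosons made by left-handed electrons is
$\epsilon_L=0.04p_L/(0.04p_L+3.24p_R)=0.0164$.
The fractions $p_{R,L}$ are unchanged. The helicity amplitudes are proportional to $1\pm\cos\Theta$, so $y=(1+\cos\Theta)/2$ has the densities
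\begin{equation}
f_R(y)=3\left[(1-\epsilon_L)y^2+\epsilon_L(1-y)^2\right],\qquad f_L(y)=f_R(1-y).
\label{eq:beam}
\end{equation}

\subsection{Lepton-flavor-violating $\tau\to\ell a$ decay}

The normalized signal distribution is \cite{Calibbi}
\begin{equation}
\delta(1-x)\,(1+\xi w)\,dx\,\frac{d\Omega}{4\pi}.
\label{eq:sig}
\end{equation}
For a fast tau, the lepton carries the fraction $z=x(1+\cos\theta)/2$ of its energy. The angular factors $1\pm\cos\theta$ therefore give the spectra $2z$ and $2(1-z)$, with $k$-th moments
\begin{equation}
A_+(k)=\frac{2}{k+2},\qquad A_-(k)=\frac{2}{(k+1)(k+2)} .
\end{equation}
The signal moments in the two classes are
\begin{equation}
S_{R}(k)=\tfrac{1+\xi}{2}A_+(k)+\tfrac{1-\xi}{2}A_-(k),\qquad
S_{L}(k)=\tfrac{1+\xi}{2}A_-(k)+\tfrac{1-\xi}{2}A_+(k).
\label{eq:S}
\end{equation}

\subsection{Standard Model $\tau\to\ell\nu\bar\nu$ decay and the sum rule}

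The normalized Michel distribution \cite{Tsai}, in the measure $dx\,d\Omega/4\pi$, can be written as
\begin{equation}
2x^2\left[(3-2x)-(2x-1)w\right]=2x^2\,(1-w)+4x^2(1-x)\,(1+w).
\label{eq:michel}
\end{equation}
Thus the background is a mixture of the V$-$A and V+A signals with the lepton momentum rescaled by $x$. The two functions of $x$ on the right have $k$-th moments $2/(k+3)$ and $4/[(k+3)(k+4)]$. The SM moments of $z$ are therefore
\begin{align}
M_R(k)&=\frac{2A_-(k)}{k+3}+\frac{4A_+(k)}{(k+3)(k+4)}=\frac{12}{(k+1)(k+3)(k+4)},\nonumber\\
M_L(k)&=\frac{2A_+(k)}{k+3}+\frac{4A_-(k)}{(k+3)(k+4)}=\frac{4}{(k+1)(k+4)} .
\label{eq:M}
\end{align}
These agree with the known spectra $2(1-z)^2(1+2z)$ and $\frac43(1-z^3)$ \cite{BHM}.

Suppose now that the measured energy fraction is the true one times a positive random factor, independent of the true energy and of the class. This covers a wrong momentum scale, a relative resolution of any shape, and fractional energy losses. Let $K(k)$ be the $k$-th moment of this factor, assumed finite for the values of $k$ used. From now on $z$ denotes the measured fraction. In class $\lambda=R,L$,
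\begin{equation}
\av{z^k}_\lambda=K(k)\,\frac{M_\lambda(k)+rS_\lambda(k)}{1+r}.
\end{equation}
Eqs.~\eqref{eq:S} and \eqref{eq:M} give
\[
(k+3)M_R-3M_L=0,\qquad
(k+3)S_R-3S_L=\frac{k\,[k+2+\xi(k+6)]}{(k+1)(k+2)} .
\]
Hence
\begin{equation}
\frac{\av{z^k}_R}{\av{z^k}_L}=\frac{3}{k+3}
+r\,\frac{k(k+4)\,[k+2+\xi(k+6)]}{4(k+2)(k+3)}+O(r^2),
\label{eq:sumrule}
\end{equation}
and $K$ has cancelled. High moments amplify the signal strongly. For $k=150$ and a V+A coupling, the relative change of the ratio is $3900\,r$, or 4\% at $r=10^{-5}$. For V$-$A the leading term in $k$ cancels, because this signal has the same spin dependence as Eq.~\eqref{eq:michel} at $x=1$.

\subsection{Future $Z$ factory}

The best muon collider stage of Ref.~\cite{HM} has 189 fb$^{-1}$ at 350 GeV. With a polarized tree-level cross section of about 1.4 pb, it gives fewer than $3\times10^5$ tau pairs. No analysis of such a sample can exclude a branching fraction below $3/(2N_{\tau\tau})\simeq5\times10^{-6}$.\footnote{With the 18\% efficiency given in Ref.~\cite{HM}, its best limit corresponds by this estimate to about one selected signal event, and so appears optimistic. We nevertheless compare with the limits as published.}
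We therefore use the $Z$-pole run of FCC-ee, with $N_{\tau\tau}=2\times10^{11}$ \cite{FCC}. Unpolarized beams are our baseline. Longitudinal polarization is not part of the FCC-ee baseline design. We include it, at the same $N_{\tau\tau}$, as the counterpart of the polarized scenario of Ref.~\cite{HM}.

%***********************************************************
\section{SM backgrounds and detector response}
\label{sec:bkg}

The response drops out of Eq.~\eqref{eq:sumrule}, but it affects the statistical precision. To evaluate the precision we adopt the benchmark
\begin{equation}
K(k)=e^{\sigma^2k^2/2}\,(1+k)^{-b_F}\,(1+0.027\,k)^{-b_I},\qquad
\sigma=2.2\times10^{-3},\quad b_F=b_I=0.11 .
\label{eq:K}
\end{equation}
It describes a Gaussian error and two gamma-distributed losses in $\ln z$. The parameters are chosen as follows.
\begin{itemize}
\item The width $\sigma$ combines a 0.19\% electron momentum resolution \cite{ZH} with a beam energy spread taken to be 0.11\%.
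\item The exponent $b_F$ is the sum, rounded up, of three terms. Soft radiation \cite{YFS} gives $\frac{\alpha}{\pi}[\ln(m_Z^2/m_\tau^2)-1]=0.016$ in tau production and $\frac{2\alpha}{\pi}[\ln(m_\tau/m_e)-1]=0.033$ in the decay. Unrecovered bremsstrahlung in 3.8\% of a radiation length \cite{Det} gives the Bethe-Heitler exponent $0.038/\ln2=0.055$.
\item The last factor models initial-state radiation, with exponent $\frac{2\alpha}{\pi}[\ln(m_Z^2/m_e^2)-1]=0.108$. The loss is cut off at $\Gamma_Z/m_Z=0.027$.
\end{itemize}
We use these electron values for muons too, although muons are measured better and radiate less.

Besides the Michel decay, we include $\tau\to\pi\nu$ with the pion identified as a lepton. This background has the same moments as the V+A signal. We take its rate relative to the leptonic decay to be $r_f=2\times10^{-4}$, which corresponds to a misidentification probability of $3.3\times10^{-4}$. For simplicity it is given the response $K$, and $r_f$ is taken as known from control samples. The background moments, including the class fractions, are
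\begin{equation}
n_R(k)=p_RK(k)\left[M_R(k)+r_fA_+(k)\right],\qquad
n_L(k)=p_LK(k)\left[M_L(k)+r_fA_-(k)\right].
\label{eq:n}
\end{equation}
The values needed later are listed in Table~\ref{tab:n}. As in Ref.~\cite{GPT}, backgrounds from processes other than tau pair production are neglected.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\toprule
$k$ & 15 & 30 & 150 & 165 & 300\\
\midrule
$K(k)$ & 0.710 & 0.644 & 0.509 & 0.505 & 0.521\\
$n_R(k)$ & $6.69\times10^{-4}$ & $9.78\times10^{-5}$ & $1.30\times10^{-6}$ & $1.06\times10^{-6}$ & $3.89\times10^{-7}$\\
$n_L(k)$ & $5.38\times10^{-3}$ & $1.40\times10^{-3}$ & $5.03\times10^{-5}$ & $4.14\times10^{-5}$ & $1.31\times10^{-5}$\\
\bottomrule
\end{tabular}
\caption{Response and background moments from Eqs.~\eqref{eq:K} and \eqref{eq:n}.}
\label{tab:n}
\end{table}

%***********************************************************
\section{Event selection}
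\label{sec:sel}

An event must contain the lepton $\ell$ in one hemisphere. The other hemisphere may contain any tau decay except that to the same lepton flavor, which leaves a fraction 0.82 of all decays. We assume a uniform efficiency $\epsilon=0.8$.

A helicity tag is a number $\phi$ that is independent of $z$ within each class. Only its means $t_\lambda=\av{\phi}_\lambda$ and its normalized variances
\begin{equation}
\eta_\lambda=\frac{\av{\phi^2}_\lambda-t_\lambda^2}{(\Delta t)^2},\qquad \Delta t=t_R-t_L,
\end{equation}
enter the analysis. We use three tags, whose moments are collected in Table~\ref{tab:tags}. The first two rely on the known hardness of pions in class $R$ \cite{BHM}.

\paragraph{Decay $\tau_2\to\pi\nu$ (branching fraction 0.108).}
The pion energy fraction $y$ has density $2y$ in class $R$ and $2(1-y)$ in class $L$. We choose $\phi=y^6$, so that $t_{R,L}=A_\pm(6)$ and $\av{\phi^2}_{R,L}=A_\pm(12)$.

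\paragraph{Decay $\tau_2\to\rho\nu\to\pi\pi^0\nu$ (branching fraction 0.255).}
We choose $\phi=y_1^6+y_2^6$, where $y_{1,2}$ are the energy fractions of the two pions. We treat the $\rho$ as narrow, with $\mu=m_\rho^2/m_\tau^2=0.19$, and set $m_\tau=1$. For spin direction $\hat s$, the squared $\tau^-$ amplitude is proportional to $H^0+\vec H\cdot\hat s$, where $H=2(Q\cdot p_\nu)Q-Q^2p_\nu$ and $Q=p_1-p_2$ \cite{Tsai}. Let $u=2E_1\in[\mu,1]$ in the tau rest frame. Then
\[
Q^2=-\mu,\qquad 2Q\cdot p_\nu=2u-1-\mu,\qquad 2Q\cdot p_1=-\mu,\qquad 2p_\nu\cdot p_1=u-\mu .
\]
It follows that
\begin{equation}
F\equiv2H^0=(2u-1-\mu)^2+\mu(1-\mu),\qquad
\tilde F\equiv2\vec H\cdot\hat p_1=F-\frac{2\mu(1-u)}{u}.
\end{equation}
The joint density of $u$ and the pion polar angle $\theta_1$ is proportional to $F\pm\tilde F\cos\theta_1$. Since $y_1=u(1+\cos\theta_1)/2$,
\begin{equation}
\av{y_1^j}_{R,L}=\av{y_2^j}_{R,L}
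=\frac{\int_\mu^1u^j\left[F\pm\frac{j}{j+2}\tilde F\right]du}{(j+1)\int_\mu^1F\,du}.
\end{equation}
In $\av{\phi^2}$ we replace the cross term $2(y_1y_2)^6$ by its upper bound $2^{-11}$, which follows from $y_1+y_2\le1$. This can only weaken our limits.

\paragraph{Production angle (polarized beams).}
We choose $\phi=y^4$, with $y$ distributed as in Eq.~\eqref{eq:beam}. The $j$-th moments of $3y^2$ and $3(1-y)^2$ are $3/(j+3)$ and $6/[(j+1)(j+2)(j+3)]$. This tag exists for every selected event, and with polarized beams we use it alone.

\begin{table}[t]
\centering
\begin{tabular}{lcccccc}
\toprule
Tag & $t_R$ & $t_L$ & $\av{\phi^2}_R$ & $\av{\phi^2}_L$ & $\eta_R$ & $\eta_L$\\
\midrule
$\pi\nu$ & 0.2500 & 0.0357 & 0.1429 & 0.01099 & 1.75 & 0.212\\
$\rho\nu$ & 0.1157 & 0.0239 & 0.0443 & 0.00501 & 3.67 & 0.526\\
Production angle & 0.4220 & 0.0351 & 0.2683 & 0.01044 & 0.603 & 0.0615\\
\bottomrule
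\end{tabular}
\caption{Moments of the helicity tags. The last four entries for $\rho\nu$ are upper bounds.}
\label{tab:tags}
\end{table}

%***********************************************************
\section{Analysis}
\label{sec:ana}

We first treat the idealized setting of Ref.~\cite{GPT}. We then show what an unknown momentum scale costs if spin is ignored, and finally construct the search based on the sum rule.

\subsection{The kinematic edge for exact Born kinematics}
\label{sec:edge}

In this subsection the momenta are measured exactly, there is no radiation, and the Michel decay is the only background. The energy and the beam polarizations are arbitrary. The signal is isotropic ($\xi=0$), as in Ref.~\cite{GPT}, and $\tau_2$ decays to hadrons and one neutrino.

Work in the center-of-mass frame, where the taus have energy $E_\tau=\gamma m_\tau$ and velocity $\beta$. Let $\alpha_1$ be the angle between $\ell$ and $\tau_1$, and $\alpha_2$ the angle between the hadronic system and $\tau_2$. The hadronic four-momentum fixes $\alpha_2$. Let $d$ be the measured angle between the lepton and the reversed hadronic momentum. Then
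\begin{equation}
\cos d=\cos\alpha_1\cos\alpha_2+\sin\alpha_1\sin\alpha_2\cos\varphi,
\label{eq:tri}
\end{equation}
where $\varphi$ is the azimuth of the lepton about the tau axis. In particular $|d-\alpha_2|\le\alpha_1$. Since $x=2E_\tau E_\ell(1-\beta\cos\alpha_1)/m_\tau^2$, the observable
\begin{equation}
X=\frac{2E_\tau E_\ell}{m_\tau^2}\left[1-\beta\cos(d-\alpha_2)\right]
\quad\text{equals}\quad xY,\qquad
Y=\frac{1-\beta\cos(d-\alpha_2)}{1-\beta\cos\alpha_1}\le1 .
\end{equation}
The quantity $m_\tau^2(1-X)$ is the maximal invisible squared mass \cite{Burelo}. The factor $Y$ does not depend on $x$, because the boosted direction of a massless lepton does not depend on its energy. We select $X\ge1-T$ and call the selected fractions of signal and background $e_s(T)$ and $e_b(T)$.

\paragraph{Background.}
A selected event must have both $x\ge1-T$ and $Y\ge1-T$. For $x\ge1/2$ the density in Eq.~\eqref{eq:michel} is at most $4x^2\le4$, whatever $w$ is. Thus for $T\le1/2$,
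\begin{equation}
e_b(T)\le4T\,e_s(T).
\label{eq:eb}
\end{equation}

\paragraph{Signal.}
Fix the decay of $\tau_2$ and an angle $\theta$ with $\cos\theta>-\beta$, so that $\alpha_1<\pi/2$. The azimuth $\varphi$ is uniform. Define
\[
\delta=\frac{T(1-\beta\cos\alpha_1)}{\beta\sin\alpha_1},\qquad \alpha'=\alpha_1-\delta .
\]
If $|d-\alpha_2|\ge\alpha'$, then $\cos(d-\alpha_2)-\cos\alpha_1\le\delta\sin\alpha_1$, and the event is selected. For $\alpha'\le0$ this always holds. For $\alpha'>0$ a rejected event has $|d-\alpha_2|<\alpha'$, and hence
\[
\cos(\alpha_2+\alpha')\le\cos d\le\cos(\alpha_2-\alpha').
\]
When $\alpha_2<\alpha'$, the upper bound follows instead from $d\ge\alpha_1-\alpha_2$. When $\alpha_2+\alpha'>\pi$, the lower bound follows from $d\le2\pi-\alpha_1-\alpha_2$.

By Eq.~\eqref{eq:tri}, the rejected values of $\cos\varphi$ lie in an interval of length $2\sin\alpha'/\sin\alpha_1$. By concavity of the sine, this length is at most $2(1-\delta\cot\alpha_1)$. The selected values therefore include end pieces of $[-1,1]$ with lengths $l_1+l_2\ge2\delta\cot\alpha_1$. An end piece of length $l$ has probability $\arccos(1-l)/\pi\ge\sqrt{2l}/\pi$. The selection probability is thus at least $(2/\pi)\sqrt{\delta\cot\alpha_1}$.

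The boost gives $\cot\alpha_1=\gamma(\beta+\cos\theta)/\sin\theta$ and $\delta=T/(\beta\gamma\sin\theta)$. Averaging over $c=\cos\theta$, we find
\begin{equation}
e_s(T)\ge\frac12\int_{-\beta}^1dc\ \min\left\{1,\ \frac2\pi\sqrt{\frac{T\,(1+c/\beta)}{1-c^2}}\right\}.
\end{equation}
For $c\ge0$ we have $1+c/\beta\ge1+c$, and this range contributes at least $2\sqrt T/\pi-2T/\pi^2$. If $\sqrt s\ge10.58$ GeV, then $1+c/\beta\ge\frac34(1+c)$ for $-0.8\le c\le0$. This range adds at least $\sqrt3\,(\sqrt{1.8}-1)\sqrt T/\pi$. For $T\le10^{-4}$ we conclude that
\begin{equation}
e_s(T)\ge\kappa\sqrt T,\qquad
\kappa=\begin{cases}0.63&\text{at any energy,}\\ 0.82&\text{for }\sqrt s\ge10.58\text{ GeV.}\end{cases}
\label{eq:es}
\end{equation}

\paragraph{Limit.}
Let $N\ge10^6$ be the expected number of Michel decays opposite the chosen hadronic decays. Choose $T$ such that $4NTe_s(T)=\ln2$. Such a $T$ exists by continuity, and Eq.~\eqref{eq:es} shows that it is below $10^{-4}$. By Eq.~\eqref{eq:eb}, the selected region is empty in at least half of all background-only experiments. An empty region excludes $r>3/(Ne_s)$ at 95\% CL. From $T\le e_s^2/\kappa^2$ we get $e_s^3\ge\kappa^2\ln2/(4N)$. The median expected limit therefore obeys
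\begin{equation}
r_{95}\le5.4\,(\kappa N)^{-2/3}.
\label{eq:scaling}
\end{equation}

At Belle~II this requires $T\lesssim3\times10^{-7}$, far below any real resolution, and $m_a\ll m_\tau\sqrt T$. Eq.~\eqref{eq:scaling} is thus a statement about the idealized problem. Resolution and initial-state radiation blur the edge, and we do not use it in the $Z$-factory projection.

\subsection{Searches without spin information}
\label{sec:blind}

Suppose that the observables are generated from $x$ by a random map that is the same for signal and background. This holds for any observables if $\vec P=0$. It also holds for any $\vec P$ if only the rest-frame energy is used, with a spin-independent resolution.

The background density is then $m(x)=6x^2-4x^3$ on $[0,1]$. A signal changes it, to first order, by $r\,[\delta(1-x)-m(x)]$. A rescaling of the lepton momentum by $1+\varepsilon$ changes it by $\varepsilon\,[2\delta(1-x)-18x^2+16x^3]$. For $\varepsilon=-r/2$ the delta functions cancel, and the total change is $r(3x^2-4x^3)$.

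If $\varepsilon$ is a free parameter, the Fisher information on $r$ is at most its value along this direction. Passing from $x$ to the observables cannot increase that value. For any smooth response, the information per event therefore satisfies
\begin{equation}
I\le\int_0^1\frac{(3x^2-4x^3)^2}{6x^2-4x^3}\,dx=\frac{81\ln3-88}{16}=0.062 .
\label{eq:blind}
\end{equation}

In the Gaussian regime, to first order in $r$, the median 95\% CL$_s$ limit from $N$ events is $r_{95}=1.96/\sqrt{NI}$ \cite{Cowan}. Ref.~\cite{GPT} uses the same factor 1.96. Even with all $7.1\times10^{10}$ leptonic decays of one flavor at the $Z$ factory, Eq.~\eqref{eq:blind} allows no limit below
\begin{equation}
\BR(\tau\to\ell a)=5.3\times10^{-6}
\label{eq:floor}
\end{equation}
in this regime. Going lower requires either an external momentum calibration or spin information.

\subsection{Weighted moments with a helicity tag}
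\label{sec:weights}

Let $g$ be any function of an event. Its sample mean shifts by $r(\av g_s-\av g_b)$ to first order in $r$, where $s$ and $b$ denote signal and background. Under the background hypothesis its variance is at most $\av{g^2}_b/N$. It therefore achieves $r_{95}\le1.96/\sqrt{NI_g}$, with
\begin{equation}
I_g=\frac{(\av g_s-\av g_b)^2}{\av{g^2}_b}.
\end{equation}
The luminosity and the overall efficiency cancel in the mean. If $\av{gg'}_b=0$, a linear combination of $g$ and $g'$ achieves $I_g+I_{g'}$.

We use the two functions
\begin{equation}
W=\sum_k\omega_kz^k=z^{150}+0.1\,z^{15},\qquad
G=\sum_k\omega_kz^k\left(\phi-t_L-q_k\,\Delta t\right),
\label{eq:WG}
\end{equation}
where the constants $q_k$ are chosen below. The weights are a simple choice, and no optimality is claimed for them. Table~\ref{tab:n} gives
\begin{equation}
V_\lambda\equiv\sum_{k,k'}\omega_k\omega_{k'}\,n_\lambda(k+k'),\qquad
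V_R=1.58\times10^{-6},\quad V_L=3.54\times10^{-5}.
\end{equation}
We also define $D_\lambda(k)=p_\lambda K(k)S_\lambda(k)-n_\lambda(k)$. For $W$ we obtain
\begin{equation}
I_W=\frac{D_W^2}{V_R+V_L},\qquad D_W=\sum_k\omega_k\left[D_R(k)+D_L(k)\right].
\end{equation}
The bracket in $G$ has mean $(1-q_k)\Delta t$ in class $R$ and $-q_k\Delta t$ in class $L$. Its variance in class $\lambda$ is $\eta_\lambda(\Delta t)^2$. Since $\phi$ and $z$ are independent within a class,
\begin{equation}
I_G=\frac{D_G^2}{U+\eta_RV_R+\eta_LV_L},
\label{eq:IG}
\end{equation}
where
\begin{align}
D_G&=\sum_k\omega_k\left[(1-q_k)D_R(k)-q_kD_L(k)\right],\nonumber\\
U&=\sum_{k,k'}\omega_k\omega_{k'}\left[(1-q_k)(1-q_{k'})\,n_R(k+k')+q_kq_{k'}\,n_L(k+k')\right].
\end{align}
There are two useful choices of $q_k$.

\paragraph{Free response.}
Take $q_k=n_R(k)/[n_R(k)+n_L(k)]$, which gives $q_{15}=0.111$ and $q_{150}=0.0252$. The function $K$ cancels in this ratio, so $\av G_b=0$ for every multiplicative response. This is the sum rule in a form that can be measured. We use $G$ alone, and no knowledge of $K$ is needed to predict its background mean. The response only affects the conversion of a limit on $\av G$ into a limit on $r$, for which modest accuracy suffices.

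\paragraph{Known response.}
Take $q_k=V_R/(V_R+V_L)=0.0427$ for both values of $k$. Then $\av{WG}_b=0$. If $K$ is known, both background means are known, and the contributions $I_W$ and $I_G$ add.

\medskip
The resulting coefficients are given in Table~\ref{tab:D}. For example, for V+A and known response one finds $I_W=1.00$, and $I_G=3.13$, $1.42$ and $7.94$ for the three tags of Table~\ref{tab:tags}. Weighting each sample by the branching fraction of $\tau_2$ gives
\begin{equation}
I_{\rm unpol}=0.82\,I_W+0.108\,I_G^{\pi}+0.255\,I_G^{\rho},\qquad
I_{\rm pol}=0.82\left(I_W+I_G^{\Theta}\right).
\label{eq:Itot}
\end{equation}
For a free response the term $I_W$ is omitted.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
 & V+A & V$-$A & V/A & $U$\\
\midrule
$10^3D_W$ & 6.07 & 8.24 & 7.15 & \\
$10^3D_G$, known response & 6.07 & $-0.18$ & 2.95 & $1.51\times10^{-6}$\\
$10^3D_G$, free response & 5.90 & $-0.41$ & 2.74 & $1.53\times10^{-6}$\\
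\bottomrule
\end{tabular}
\caption{Coefficients entering $I_W$ and $I_G$.}
\label{tab:D}
\end{table}

%***********************************************************
\section{Prospects for constraints on the LFV couplings}
\label{sec:pros}

At the $Z$ factory, $N=2N_{\tau\tau}\BR_\ell\,\epsilon=5.7\times10^{10}$. The expected limit is
\begin{equation}
\BR(\tau\to\ell a)<\frac{1.96\,\BR_\ell}{\sqrt{NI}}=\frac{1.46\times10^{-6}}{\sqrt I},
\end{equation}
with $I$ from Eq.~\eqref{eq:Itot}. Table~\ref{tab:lim} lists the results and the couplings that follow from Eq.~\eqref{eq:BR}.

\begin{table}[t]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccccccc}
\toprule
 & \multicolumn{3}{c}{$I$} & \multicolumn{3}{c}{$\BR$ [$10^{-6}$]} & \multicolumn{3}{c}{$c_{\tau\ell}/f_a$ [$10^{-5}$ TeV$^{-1}$]}\\
 & V+A & V$-$A & V/A & V+A & V$-$A & V/A & V+A & V$-$A & V/A\\
\midrule
Unpolarized, known response & 1.52 & 1.51 & 1.30 & 1.2 & 1.2 & 1.3 & 0.69 & 0.70 & 1.0\\
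Unpolarized, free response & 0.66 & 0.003 & 0.14 & 1.8 & 26 & 3.9 & 0.85 & 3.2 & 1.8\\
Polarized, known response & 7.3 & 1.51 & 2.67 & 0.54 & 1.2 & 0.89 & 0.47 & 0.70 & 0.85\\
Polarized, free response & 6.1 & 0.030 & 1.32 & 0.59 & 8.4 & 1.3 & 0.49 & 1.9 & 1.0\\
\midrule
Muon collider, unpolarized \cite{HM} & & & & 108 & 102 & 104 & 6.62 & 6.43 & 9.19\\
Muon collider, polarized \cite{HM} & & & & 12 & 47 & 17 & 2.17 & 4.38 & 3.74\\
Belle II, 50 ab$^{-1}$, $\ell=e$ \cite{GPT} & & & & 2.4 & 2.4 & 2.4 & 0.99 & 0.99 & 1.4\\
\bottomrule
\end{tabular}
\caption{Expected 95\% CL statistical limits. The first four rows are the $Z$-factory results of this work, for $\ell=e,\mu$ and $m_a\le1$ MeV. The muon collider rows are the limits of Ref.~\cite{HM} at 350 GeV for its more sensitive flavor, $\ell=\mu$, without systematic errors.}
\label{tab:lim}
\end{table}

With a known response, the coupling limits improve on Ref.~\cite{HM} by a factor of about 9 for unpolarized beams and 4 to 6 for polarized beams. Our unpolarized limits are stronger than its polarized ones for every chiral structure, even with a free response. Relative to Ref.~\cite{GPT}, the branching fraction limit improves by a factor of about 2 with unpolarized beams, and by up to 4.4 with polarized beams.

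These comparisons involve different machines, and the gain over Ref.~\cite{HM} comes from the much larger sample. The $Z$ factory also has 4.3 times as many taus as Belle~II. On the other hand, our limits include resolution, radiation and misidentified pions, which Ref.~\cite{GPT} omits. Two comparisons on equal samples isolate the gain due to the methods.
\begin{itemize}
\item With a free momentum scale, searches without spin information are bounded by Eq.~\eqref{eq:floor}. For V+A, the sum rule goes below this bound by a factor of 2.9 with unpolarized beams and 9 with polarized beams. It does so with the entire multiplicative response left free.
\item The Belle~II sample of Ref.~\cite{GPT} has $4.6\times10^{10}$ tau pairs. With its three-pion decay of $\tau_2$ (branching fraction 0.090), $N=1.47\times10^9$. Eq.~\eqref{eq:scaling} then gives $\BR(\tau\to ea)<8.5\times10^{-7}$ in place of $2.4\times10^{-6}$, with exact kinematics in both cases. With all hadronic decays (0.648), the idealized limit is $2.3\times10^{-7}$.
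\end{itemize}

The $Z$-factory limits hold within the model of Sections~\ref{sec:bkg} and \ref{sec:sel}. For V+A the statistical error on $r$ lies between $1.5\times10^{-6}$ and $5.2\times10^{-6}$. To reach it, an experiment must meet the following conditions, and we have not shown that it can.
\begin{enumerate}
\item An error in $r_f$ is an equal error in the V+A signal strength. The pion misidentification rate must be known to about 1\% of itself.
\item The known-response rows need the momentum scale to about $10^{-6}$, by Section~\ref{sec:blind}. The free-response rows do not. They need the response to be multiplicative, and the efficiency constant, over the range $z\gtrsim0.8$ that the weights select.
\item An error $\delta t_L$ in the tag mean biases $r$ by about $0.1\,\delta t_L/\Delta t$. Thus $t_L$ must be known to a few times $10^{-5}\Delta t$. We have neglected smearing of the tags and migration between tag modes.
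\item Lepton masses, the finite tau boost and non-factorizing QED corrections change the constant $3/(k+3)$ by calculable amounts. They do not spoil the cancellation of the detector response, but they must be included in the prediction, as has been done for muon decay \cite{Banerjee}. So must the correlation between $z$ and the tag that initial-state radiation induces.
\item Events with $Z\to\ell\ell$ must be removed by identifying the decay of $\tau_2$. The same requirement arises in searches for $Z\to\tau\mu$ \cite{Req}. The limits on $\BR$ scale as $\epsilon^{-1/2}$, and the known-response ones stay below $2.4\times10^{-6}$ for $\epsilon\ge0.25$.
\end{enumerate}

%***********************************************************
\section*{Summary and conclusions}

We have studied the decay $\tau\to\ell a$ of a tau into a light invisible ALP. The Michel background is a mixture of rescaled copies of the two chiral signals. This leads to the sum rule $\av{z^k}_R/\av{z^k}_L=3/(k+3)$, which holds for any multiplicative lepton response and is violated by an ALP. The helicity can be tagged either by the second tau or by polarized beams.

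At a $Z$ factory with a known response, the expected statistical limit for chiral couplings is $c_{\tau\ell}/f_a<7.0\times10^{-6}$ TeV$^{-1}$ with unpolarized beams. For V+A and polarized beams it is $4.7\times10^{-6}$ TeV$^{-1}$. With a free response the V+A limits are $8.5\times10^{-6}$ and $4.9\times10^{-6}$ TeV$^{-1}$, still below the earlier collider projections. The sum rule has little power for V$-$A, where a comparable limit needs an external calibration.

For exact Born kinematics we also proved that the limit on a massless non-chiral ALP falls at least as fast as $N^{-2/3}$, at any energy and for any beam polarization. How much of this gain survives in a real detector, and whether the conditions of Section~\ref{sec:pros} can be met, are questions for a full simulation.

%***********************************************************
\end{document}
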